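\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newcommand{\core}{\operatorname{core}}

\title{A Short Proof for Vertex Deletion\\ toward Proper Circular-arc Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Cao, Wang, and Yuan that proper
  circular-arc vertex deletion is solvable in $9^k\cdot n^{O(1)}$ time and
  approximable within a factor of nine.  The case analysis at the center of
  their proof is replaced by a parity argument on walks of length two and three.
\end{abstract}

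\section{Introduction}

A \emph{proper circular-arc graph} is the intersection graph of a finite family
of closed arcs on a circle, none properly containing another.  The class has two
well-known subclasses.  One is the class of \emph{proper interval graphs}, for
which the arcs can be chosen to leave a point of the circle uncovered.  The other
consists of the complements of \emph{bipartite permutation graphs}, the bipartite
intersection graphs of segments joining two parallel lines.

In the \emph{vertex deletion problem} for a graph class, we are given an
$n$-vertex graph $G$ and an integer $k\ge 0$, and we look for at most $k$ vertices
whose removal puts $G$ in the class.  The problem is fixed-parameter tractable for
proper interval graphs~\cite{hof-villanger,cao} and for bipartite permutation
graphs~\cite{bozyk}.  Van 't Hof and Villanger~\cite{hof-villanger} raised the
question for proper circular-arc graphs, and Cao, Wang, and Yuan~\cite{cwy}
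settled it.\footnote{Our comparisons and statement numbers refer to the arXiv
version of~\cite{cwy}.  That paper also treats proper Helly circular-arc graphs,
which we do not consider.}  We reprove their main result.

\begin{theorem}[\cite{cwy}]\label{thm:fpt}
  Proper circular-arc vertex deletion has an algorithm with running time
  $9^k\cdot n^{O(1)}$.
\end{theorem}

Their algorithm, which we follow, first tries the two subclasses and then branches
on the forbidden induced subgraphs with at most seven vertices.  The difficulty is
to prove that nothing more is needed.  It comes down to a statement about the
complement $R$ of what remains: if $R$ has an even hole of length at least eight,
then $R$ is bipartite \cite[Lemma~5.3]{cwy}.  The original proof of this statement
goes through four claims on how an odd cycle can meet the hole.  The last of them
selects a cycle by three successive conditions, cuts another cycle along a
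sequence of chords, and examines three cases with subcases.  Odd cycles that miss
the hole then need an argument of their own.

We build the bipartition directly.  Color the hole alternately black and white,
and sort the vertices of $R$ by the color of their neighbors on the hole.  This
can fail only if a vertex has neighbors of both colors, or if two adjacent
vertices have neighbors of the same color.  Either failure is a walk of length at
most three that has the wrong parity for the colors of its ends.  We show that
such a walk would dominate the entire hole, and that it is too short to do so.
No extremal choice is made, and chords never have to be considered.  The proof
also uses fewer hypotheses: it needs five of the ten excluded subgraphs
in~\cite{cwy}, and does not need the complement of $R$ to be connected.  As
in~\cite{cwy}, an approximation algorithm comes with it.

\begin{theorem}[\cite{cwy}]\label{thm:approx}
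  A smallest vertex set whose removal leaves a proper circular-arc graph can be
  approximated within a factor of nine in polynomial time.
\end{theorem}

The new contribution is the proof of Lemma~\ref{lem:even}.  The two domination
lemmas (Lemmas~\ref{lem:claw-net} and~\ref{lem:dominating}), their proofs, and the
idea of playing the domination of odd cycles against the even hole are taken
from~\cite{cwy}; we include every argument in full.  Sorting vertices by their
neighbors on a long hole is also the approach of~\cite{hof-villanger,bozyk}.  We
rely on three published results, all of which the original proof uses as well:
Tucker's characterization, the description of the second subclass, and the
algorithms for the two subclasses.  Calling these algorithms is no detour, because
the two problems they solve are special cases of ours (see the appendix).

\section{Preliminaries}

Graphs are finite and simple.  We write $\overline G$ for the complement of $G$,
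and $N[w]$ for the set consisting of a vertex $w$ and its neighbors.  A graph is
\emph{co-connected} if its complement is connected.  ``Contains'' always means
``contains as an induced subgraph.''  The cycle on $\ell$ vertices is $C_\ell$,
and $F^*$ is the graph $F$ together with an isolated vertex.  A \emph{hole} is an
induced cycle of length at least four.  A walk may repeat vertices, and its length
counts its edges.  We use the standard facts that a bipartite graph has no closed
walk of odd length, and that every other graph has an induced odd cycle.

A walk or cycle \emph{dominates} a vertex $w$ if $w$ has a neighbor on it; note
that a walk of positive length dominates its own vertices.  A cycle is
\emph{dominating} if it dominates all vertices.  Thus, a graph contains no
$C_\ell^*$ exactly when all its induced cycles of length $\ell$ are dominating.

Figure~\ref{fig:small} shows the small graphs that occur in our arguments.  Three
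more are needed only to state Tucker's theorem.  The graph $S_3$ is the complement
of the net.  The graphs $F_3$ and $F_4$ arise from a six-cycle with one chord
between opposite vertices, by adding a vertex adjacent to one end of the chord
and to both ends of the chord, respectively.

\begin{figure}[ht]
  \centering\small
  \begin{tikzpicture}[scale=.65]
    \begin{scope}
      \draw (-1,0)--(0,.8)--(1,0) (0,.8)--(0,2);
      \foreach \x/\y in {-1/0,1/0,0/.8,0/2} \fill (\x,\y) circle (3pt);
      \node at (0,-.8) {claw $=\overline{C_3^*}$};
    \end{scope}
    \begin{scope}[xshift=4.2cm]
      \draw (-1.5,0)--(1.5,0) (-.6,0)--(0,1)--(.6,0) (0,1)--(0,2);
      \foreach \x/\y in {-1.5/0,-.6/0,.6/0,1.5/0,0/1,0/2}
        \fill (\x,\y) circle (3pt);
      \node at (0,-.8) {net};
    \end{scope}
    \begin{scope}[xshift=8.6cm]
      \draw (-1.2,0)--(1.2,2)--(1.2,0)--(-1.2,2)--cycle;
      \foreach \x/\y in {-1.2/0,-1.2/2,1.2/0,1.2/2,0/1}
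        \fill (\x,\y) circle (3pt);
      \node at (0,-.8) {bowtie $=\overline{C_4^*}$};
    \end{scope}
    \begin{scope}[xshift=13.4cm]
      \draw (-2,0)--(2,0) (0,0)--(0,2);
      \foreach \x/\y in {-2/0,-1/0,0/0,1/0,2/0,0/1,0/2}
        \fill (\x,\y) circle (3pt);
      \node at (0,-.8) {$F_1$};
    \end{scope}
    \begin{scope}[xshift=18.8cm]
      \draw (-2,0)--(2,0) (-1,0)--(0,1)--(1,0) (0,1)--(0,2);
      \foreach \x/\y in {-2/0,-1/0,0/0,1/0,2/0,0/1,0/2}
        \fill (\x,\y) circle (3pt);
      \node at (0,-.8) {$F_2$};
    \end{scope}
  \end{tikzpicture}
  \caption{The graph $F_1$ is a claw with each edge subdivided once, and $F_2$ is
    a four-cycle with pendant vertices attached to three of its vertices.}
  \label{fig:small}
\end{figure}

\begin{theorem}[Tucker~\cite{tucker}]\label{thm:tucker}
  A graph $G$ is a proper circular-arc graph if and only if
  \begin{itemize}
  \item $G$ contains no net, no $S_3^*$, and no $C_\ell^*$ with $\ell\ge4$; and
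  \item $\overline G$ contains none of $F_1,F_2,F_3,F_4$, no $C_\ell$ with even
    $\ell\ge 6$, and no $C_\ell^*$ with odd $\ell\ge3$.
  \end{itemize}
\end{theorem}

Outside the three infinite families, every graph on this list has at most seven
vertices.

\begin{theorem}[see~\cite{hell-huang}]\label{thm:cobipartite}
  A bipartite graph is a permutation graph if and only if its complement is a
  proper circular-arc graph.
\end{theorem}

\begin{theorem}[\cite{hof-villanger,cao,bozyk}]\label{thm:subroutines}
  Proper interval vertex deletion has a $6^k\cdot n^{O(1)}$-time algorithm and a
  polynomial-time $6$-approximation.  Bipartite permutation vertex deletion has a
  $9^k\cdot n^{O(1)}$-time algorithm and a polynomial-time $9$-approximation.
\end{theorem}

The next statement describes the graphs that these algorithms do not reach.

\begin{proposition}[Folklore]\label{prop:connected}
  Let $G$ be a proper circular-arc graph.
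  \begin{enumerate}
  \item[(i)] If $G$ is not a proper interval graph, then $G$ is connected.
  \item[(ii)] If $\overline G$ is not a bipartite permutation graph, then
    $\overline G$ is non-bipartite and connected.
  \end{enumerate}
\end{proposition}
\begin{proof}
  In (i), the arcs cover the circle, so their intersection graph is connected.
  In (ii), $\overline G$ is non-bipartite by Theorem~\ref{thm:cobipartite}.  It
  therefore has an induced odd cycle, which is dominating by
  Theorem~\ref{thm:tucker}.  Hence $\overline G$ is connected.
\end{proof}

Connectivity disposes of the first infinite family.

\begin{lemma}[{\cite[Lemma~2.3]{cwy}}]\label{lem:claw-net}
  In a connected graph containing no claw and no net, every hole of length at
  least five is dominating.
\end{lemma}
\begin{proof}
  If such a hole $H=v_1v_2\cdots v_\ell$ is not dominating, then some vertex $y$
  is at distance two from $H$.  Let $x$ be a neighbor of $y$ that has a neighbor
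  on $H$.  The neighbors of $x$ on $H$ are pairwise adjacent, or else two of them
  form a claw with $x$ and $y$.  So we may assume that they form the set $\{v_2\}$
  or $\{v_2,v_3\}$.  Then $\{v_1,v_2,v_3,x\}$ induces a claw, or
  $\{v_1,v_2,v_3,v_4,x,y\}$ induces a net.
\end{proof}

\section{Proper circular-arc vertex deletion}

The other two infinite families live in the complement.  We work there first, and
call the graph $R$ to keep it apart from $G$.  The following is a relaxation of
the reduced graphs of~\cite{cwy}.

\begin{definition}
  A graph is \emph{weakly reduced} if it is connected and contains none of
  $C_3^*$, $C_5^*$, the bowtie, $F_1$, and $F_2$.
\end{definition}

\begin{lemma}[{cf.~\cite[Lemma~5.1]{cwy}}]\label{lem:dominating}
  Let $H$ be a hole of length at least seven in a weakly reduced graph.  No vertex
  is adjacent to two consecutive vertices of $H$, and $H$ is dominating.
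\end{lemma}
\begin{proof}
  Write $H=v_1v_2\cdots v_\ell$.  A vertex $x$ adjacent to $v_1$ and $v_2$ lies
  outside $H$.  The triangle $xv_1v_2$ is dominating, so $x$ is adjacent to $v_4$
  and $v_5$, and $\{x,v_1,v_2,v_4,v_5\}$ induces a bowtie.  This proves the first
  assertion.

  If $H$ is not dominating, take a vertex $y$ at distance two from $H$ and a
  neighbor $x$ of $y$ adjacent to, say, $v_3$.  By the first assertion, $x$ is
  adjacent to neither $v_2$ nor $v_4$.  Since $\{v_1,\ldots,v_5,x,y\}$ does not
  induce $F_1$, the vertex $x$ is adjacent to $v_1$ or $v_5$; by symmetry, to
  $v_5$.  Then $x$ is not adjacent to $v_6$, and $\{v_2,\ldots,v_6,x,y\}$
  induces $F_2$.
\end{proof}

Induced cycles of length three and five are dominating by definition, and so all
induced odd cycles are.  We use this in a form that applies to arbitrary walks.

\begin{corollary}\label{cor:odd}
  If $R$ is weakly reduced, then $R-N[w]$ is bipartite for every vertex $w$.
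\end{corollary}

We come to the main lemma.

\begin{lemma}\label{lem:even}
  Every weakly reduced graph $R$ with an even hole $H$ of length at least eight is
  bipartite.
\end{lemma}
\begin{proof}
  Color the vertices of $H$ alternately black and white, and leave the other
  vertices uncolored.  Call a walk with both ends on $H$ \emph{bad} if its length
  is odd and its ends have the same color, or its length is even and its ends have
  different colors.  We observe that
  \begin{equation}\label{eq:bad}
    \text{a bad walk dominates every vertex of $H$.}\tag{$*$}
  \end{equation}
  Indeed, if a bad walk does not dominate $w\in V(H)$, then it lies in $R-N[w]$.
  Joining its ends along the path $H-N[w]$, whose colors alternate, gives a closed
  walk of odd length in $R-N[w]$, contrary to Corollary~\ref{cor:odd}.

  Let $A$ be the set of vertices with a black neighbor, and $B$ the set of
  vertices with a white neighbor.  By Lemma~\ref{lem:dominating},
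  $A\cup B=V(R)$.  We show that $(A,B)$ is a bipartition.

  \emph{The sets $A$ and $B$ are disjoint.}  Suppose that $x$ has a black neighbor
  $a$ and a white neighbor $b$.  A longest $a$--$b$ path on $H$ has odd length at
  least $|H|/2$, hence at least five.  So it has two consecutive vertices adjacent
  to neither $a$ nor $b$.  By~\eqref{eq:bad} for the walk $axb$, both are adjacent
  to $x$, contrary to Lemma~\ref{lem:dominating}.

  \emph{The sets $A$ and $B$ are independent.}  By symmetry, suppose that
  $x,y\in A$ are adjacent, and let $a$ and $b$ be any black neighbors of $x$ and
  $y$, respectively, possibly equal.  Neither $x$ nor $y$ has a white neighbor.
  By~\eqref{eq:bad} for the walk $axyb$, every white vertex is therefore adjacent
  to $a$ or $b$.  This is possible only if $|H|=8$ and $a$ and $b$ are opposite
  on~$H$.  As this holds for every choice of $a$ and $b$, the only neighbor of $x$
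  on $H$ is $a$, and the only neighbor of $y$ on $H$ is $b$.  But then $axyb$ does
  not dominate the other two black vertices, contrary to~\eqref{eq:bad}.
\end{proof}

We now return to $G$.  An \emph{obstruction} is a set of at most seven vertices
that does not induce a proper circular-arc graph, and a graph is \emph{clean} if
it has no obstruction.

\begin{corollary}\label{cor:structure}
  Let $G$ be clean, connected, and co-connected.  If $\overline G$ is not
  bipartite, then $G$ is a proper circular-arc graph.
\end{corollary}
\begin{proof}
  Cleanness excludes all graphs on at most seven vertices listed in
  Theorem~\ref{thm:tucker}.  In particular, $G$ contains no claw or net, and
  $\overline G$ is weakly reduced.  The larger members of the three infinite
  families are excluded by Lemma~\ref{lem:claw-net} ($C_\ell^*$ in $G$),
  Lemma~\ref{lem:dominating} ($C_\ell^*$ in $\overline G$), and
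  Lemma~\ref{lem:even} (even holes in $\overline G$).
\end{proof}

To apply the corollary to an arbitrary clean graph $G$, we split it as one does a
cograph~\cite{corneil}.  Start with the single part $V(G)$.  As long as some part
$U$ induces a disconnected subgraph of $G$ or of $\overline G$, replace $U$ by the
vertex sets of the components of that subgraph.  After fewer than $n$ splits,
every part induces a connected and co-connected graph.  Let $\core(G)$ be a
largest final part $U$ for which $\overline G[U]$ is non-bipartite, or the empty
set if there is none.  It is computed in polynomial time.

\begin{lemma}\label{lem:core}
  If $G$ is clean, then $\core(G)$ induces a proper circular-arc graph.  Moreover,
  if $G[Z]$ is a proper circular-arc graph, then $G[Z]$ is a proper interval
  graph, or $\overline G[Z]$ is a bipartite permutation graph, or
  $|Z|\le|\core(G)|$.
\end{lemma}
\begin{proof}
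  The first assertion follows from Corollary~\ref{cor:structure}.  If the first
  two alternatives fail for $Z$, then by Proposition~\ref{prop:connected}, $G[Z]$
  is connected and co-connected, and $\overline G[Z]$ is non-bipartite.  No split
  separates two vertices of $Z$.  Thus $Z$ lies in a final part $U$, and
  $\overline G[U]$ is non-bipartite.  Hence $|Z|\le|U|\le|\core(G)|$.
\end{proof}

The algorithm is given in Figure~\ref{fig:algorithm}.  A \emph{solution} is a set
$V_-$ such that $G-V_-$ is a proper circular-arc graph.  The class is closed under
taking induced subgraphs, so a solution meets every obstruction.

\begin{figure}[ht]
  \centering
  \fbox{\begin{minipage}{.9\textwidth}
    \begin{enumerate}\setlength{\itemsep}{0pt}
    \item Accept if deleting at most $k$ vertices makes $G$ a proper interval
      graph.
    \item Accept if deleting at most $k$ vertices makes $\overline G$ a bipartite
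      permutation graph.
    \item By branching on obstructions, list sets $X$ such that $|X|\le k$ and
      $G-X$ is clean.
    \item Accept if $|\core(G-X)|\ge n-k$ for some listed set $X$; otherwise
      reject.
    \end{enumerate}
  \end{minipage}}
  \caption{Deciding an instance $(G,k)$ of proper circular-arc vertex deletion.}
  \label{fig:algorithm}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
  Step~3 is the usual bounded search~\cite{cai}, started from $X=\emptyset$.  If
  $G-X$ is clean, list $X$.  Otherwise, provided that $|X|<k$, find an obstruction
  of $G-X$ by brute force, and recurse on $X\cup\{v\}$ for each of its vertices
  $v$.  The search tree has depth at most $k$ and at most $7^k$ leaves, and every
  solution of size at most $k$ includes a listed set.  Steps~3 and~4 thus take
  $7^k\cdot n^{O(1)}$ time, and steps~1 and~2 take $9^k\cdot n^{O(1)}$ time by
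  Theorem~\ref{thm:subroutines}.

  Acceptance is correct in step~1 by definition, in step~2 by
  Theorem~\ref{thm:cobipartite}, and in step~4 by Lemma~\ref{lem:core}.
  Conversely, let $V_-$ be a solution of size at most $k$, and let
  $X\subseteq V_-$ be a listed set.  Apply Lemma~\ref{lem:core} to $G-X$ and
  $Z=V(G)\setminus V_-$.  Its three alternatives make the algorithm accept in
  steps~1, 2, and~4, respectively.
\end{proof}

For the approximation, we delete whole obstructions instead of branching on them.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
  Greedily take disjoint obstructions until their union $X$ leaves a clean graph
  $G'=G-X$.  Compute three solutions for $G'$: a $6$-approximate proper interval
  deletion set of $G'$, a $9$-approximate bipartite permutation deletion set of
  $\overline{G'}$, and $V(G')\setminus\core(G')$.  Return $X\cup Y$, where $Y$ is
  the smallest of the three.

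  Let $V_-$ be a minimum solution for $G$.  It meets each of the chosen
  obstructions, so $|X|\le7|V_-\cap X|$.  Lemma~\ref{lem:core}, applied to $G'$
  and $Z=V(G')\setminus V_-$, gives $|Y|\le9|V_-\setminus X|$ in each of its
  alternatives.  Adding the two bounds yields $|X\cup Y|\le9|V_-|$.
\end{proof}

\appendix
\section*{Appendix: The two subroutines solve special cases}
\setcounter{section}{1}
\setcounter{theorem}{0}

Any proof of Theorem~\ref{thm:fpt} also provides $9^k\cdot n^{O(1)}$-time
algorithms for the problems in steps~1 and~2.  To see this, we pad the input with
isolated vertices, as is done for edge modification in the appendix of~\cite{cwy}.

\begin{lemma}
  Let $G^+$ be $G$ together with $k+1$ isolated vertices.  Then $(G,k)$ is a
  yes-instance of proper interval (respectively, bipartite permutation) vertex
  deletion if and only if $(G^+,k)$ (respectively, $(\overline{G^+},k)$) is a
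  yes-instance of proper circular-arc vertex deletion.
\end{lemma}
\begin{proof}
  Proper interval graphs and bipartite permutation graphs are both closed under
  adding isolated vertices.  With Theorem~\ref{thm:cobipartite}, this gives the
  forward implications.  Conversely, deleting at most $k$ vertices from $G^+$
  leaves a graph $G'$ that is disconnected or is a single vertex.  By
  Proposition~\ref{prop:connected}, $G'$ is a proper interval graph if it is a
  proper circular-arc graph, and it is a bipartite permutation graph if
  $\overline{G'}$ is a proper circular-arc graph.  Both conclusions pass to the
  subgraph of $G'$ induced by the surviving vertices of $G$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{bozyk}
  \L.~Bo\.zyk, J.~Derbisz, T.~Krawczyk, J.~Novotn\'a, and K.~Okrasa.
  Vertex deletion into bipartite permutation graphs.
  \emph{Algorithmica}, 84:2271--2291, 2022.  arXiv:2010.11440.
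\bibitem{cai}
  L.~Cai.
  Fixed-parameter tractability of graph modification problems for hereditary
  properties.
  \emph{Information Processing Letters}, 58:171--176, 1996.
\bibitem{cao}
  Y.~Cao.
  Unit interval editing is fixed-parameter tractable.
  \emph{Information and Computation}, 253:109--126, 2017.  arXiv:1504.04470.
\bibitem{cwy}
  Y.~Cao, J.~Wang, and H.~Yuan.
  Modification problems toward proper (Helly) circular-arc graphs.
  arXiv:2202.00854, 2022.  Published, with author order Cao, Yuan, Wang, in
  \emph{MFCS 2023}, LIPIcs 272, 31:1--31:14, and in
  \emph{Information and Computation}, 301:105211, 2024.
\bibitem{corneil}
  D.~G. Corneil, H.~Lerchs, and L.~Stewart Burlingham.
  Complement reducible graphs.
  \emph{Discrete Applied Mathematics}, 3:163--174, 1981.
\bibitem{hell-huang}
  P.~Hell and J.~Huang.
  Interval bigraphs and circular arc graphs.
  \emph{Journal of Graph Theory}, 46:313--327, 2004.
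\bibitem{hof-villanger}
  P.~van 't Hof and Y.~Villanger.
  Proper interval vertex deletion.
  \emph{Algorithmica}, 65:845--867, 2013.
\bibitem{tucker}
  A.~Tucker.
  Structure theorems for some circular-arc graphs.
  \emph{Discrete Mathematics}, 7:167--195, 1974.
\end{thebibliography}

\end{document}
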